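\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\Av}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ss}{\mathcal S}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}

\title[Isogeny-torsion graphs over $\Z_\ell$-extensions]{Isogeny-torsion graphs of elliptic curves over cyclotomic $\Z_\ell$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

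\begin{abstract}
Let $K$ be the cyclotomic $\Z_\ell$-extension of $\Q$. We study elliptic curves defined over $K$, with no restriction on the degree of the $j$-invariant. For $\ell$ in a set of primes of density one, we show that the isogeny-torsion graph of such a curve is one of the $52$ graphs that occur over $\Q$, under either of two hypotheses. The first is that the curve has no isogeny of prime degree greater than $\ell/(\log\ell)^2$. The second is that it has potentially multiplicative reduction at some odd prime that does not split in $K$. We also show, for every large $\ell$, that torsion points of prime order over $K$ have order at most $(\sqrt\ell+1)^2$. The case in which both hypotheses fail remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a field $K$. Its isogeny-torsion graph has one vertex for each curve in the $K$-isogeny class of $E$, labeled by the torsion subgroup over $K$, and one edge for each $K$-isogeny of prime degree, labeled by the degree. Building on theorems of Mazur \cite{mazur77,mazur78} and Kenku \cite{kenku}, Chiloyan and Lozano-Robledo \cite{CL} showed that exactly $52$ graphs occur when $K=\Q$.

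In this article we ask whether this classification survives over a field of infinite degree. From now on, $\ell$ is a prime and $K$ is the cyclotomic $\Z_\ell$-extension of $\Q$. Some primes $\ell$ must be left out.

\begin{example}
For $\ell=3$ the field $K$ contains $\Q(\zeta_9)^+$. Najman \cite{najman} found an elliptic curve with a point of order $21$ over this cubic field. Its graph over $K$ is therefore not one of the $52$.
\end{example}

We call a prime $q$ \emph{non-split} if there is only one prime of $K$ above it. For $\ell$ odd, this means that $q^{\ell-1}\not\equiv1\bmod\ell^2$. Thus $\ell$ is non-split, and the non-split primes have density $1-1/\ell$. Our first result holds for all large $\ell$.

\begin{thm}\label{thm-large}
Let $\ell$ be a sufficiently large prime and let $E/K$ be an elliptic curve.
\begin{enumerate}
\item If $E$ has a $K$-isogeny of prime degree $p\geq\ell^{4/5}$, then $E$ has potentially good reduction at every odd non-split prime.
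\item If $E(K)$ has a point of prime order $p$, then $p\leq(\sqrt\ell+1)^2$.
\end{enumerate}
\end{thm}

The main theorem is the following.

\begin{thm}\label{thm-main}
There is a set $\mathcal P$ of primes, of density one, with the following property. Let $\ell\in\mathcal P$, and let $E/K$ be an elliptic curve satisfying at least one of these conditions:
\begin{enumerate}
\item[(a)] $E$ has no $K$-isogeny of prime degree greater than $\ell/(\log\ell)^2$;
\item[(b)] $E$ has potentially multiplicative reduction at some odd non-split prime.
\end{enumerate}
Then the isogeny-torsion graph of $E$ over $K$ is one of the $52$ graphs that occur over $\Q$. All $52$ graphs occur over $K$.
\end{thm}

\begin{cor}\label{cor-torsion}
Let $\ell\in\mathcal P$ and let $E/K$ be any elliptic curve. Then $E(K)_{\rm tors}$ is one of Mazur's fifteen groups, unless it has a point of prime order $p$ with $\ell/(\log\ell)^2<p\leq(\sqrt\ell+1)^2$.
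\end{cor}

For curves defined over $\Q$, the torsion over $K$ was determined by Chou, Daniels, Krijan and Najman \cite{CDKN}. For curves defined over $K$, Siksek and Visser \cite{SV} proved that each non-CM isogeny class is finite, with bounds depending on the curve. Thorne \cite{thorne} controlled the $K$-points of two modular curves of level $15$. Pa\c{s}ol and Turcas \cite{PT} showed that a fixed modular abelian variety gains no points beyond the layer of degree $\ell^2$ when $\ell$ is large. Here we must treat all prime levels at once, including those comparable to $\ell$, and all layers, including the first. Merel's theorem \cite{merel} and the recent conditional or announced uniformity results discussed in \cite{turcas} concern fields of bounded degree, so they do not apply to $K$. For isogeny graphs over general fields, see \cite{BGN}.

The proofs rest on Kato's theorem \cite{kato}. The lemmas of Section \ref{sec-lemmas} adapt Coleman's method \cite{coleman}, Mazur's formal immersions \cite{mazur78}, and arguments of Mazur \cite{mazur72} and Kurihara \cite{kurihara}. The main work lies in two non-vanishing results that are uniform in the level. Proposition \ref{prop-large} treats large $p$. It combines the Petersson formula, as used by Duke \cite{duke} and Ellenberg \cite{ellenberg}, with a bound for Heilbronn sums and with Rohrlich's averaging \cite{rohrlich}. Proposition \ref{prop-count} shows that each smaller $p$ spoils only $O(\log p)$ primes $\ell$ in a dyadic interval. Its proof is a descent in the supersingular module, starting from a Gross vector. Such vectors were first applied to rational points by Parent \cite{parent}.

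Section \ref{sec-tables} contains two tables, and Section \ref{sec-prelim} recalls the results that we quote. Theorem \ref{thm-large} is proved in Section \ref{sec-large}. Section \ref{sec-small} treats isogenies of small degree, and the graphs are classified in Section \ref{sec-graphs}.

\begin{remark}
We expect that conditions (a) and (b) can be dropped, but we have not been able to prove this. For large $p$, our method gives one pair $(f,\chi)$ with $L(f,\chi,1)\neq0$ in each layer. This suffices at a cusp. Away from the cusps our argument needs one form $f$ that works for all $\chi$, and it needs the genus to be less than $\ell/2$. Galois conjugation need not supply such a form, because the coefficient field of $f$ may meet $\Q(\chi)$ non-trivially.
\end{remark}

\section{Tables}\label{sec-tables}

Table \ref{tab-curves} lists the finitely many curves that we treat one at a time. The absolute constant $p_0$ comes from Proposition \ref{prop-count}. The composite levels are the minimal composite $N$ for which $X_0(N)$ has positive genus. Each of the three elliptic curves has exactly four rational points and a non-zero central $L$-value \cite{cremona}.

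\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
$X_0(p)$ & $11\leq p<p_0$ prime, $p\neq13$\\ \hline
$X_0(N)$ & $N=14,15,20,21,24,26,27,32,35,$\\
 & \qquad $36,39,49,50,65,91,125,169$\\ \hline
$X_1(N)$ & $N=13,16,18$\\ \hline
$X_1(25)/\langle7\rangle$ & genus $4$\\ \hline
$y^2=x^3-x$ & conductor $32$\\ \hline
$y^2=x^3-4x$ & conductor $64$\\ \hline
$y^2=(x^2+1)(9x^2+1)$ & conductor $48$\\ \hline
\end{tabular}
\medskip
\caption{The auxiliary curves.}\label{tab-curves}
\end{table}

Table \ref{tab-forbidden} lists the configurations that are excluded in \cite{CL} by computations over $\Q$. We keep the notation of that paper, so $[a,b]$ stands for $\Z/a\Z\times\Z/b\Z$. We exclude them over $K$ in Section \ref{sec-seven}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|}
\hline
(i) & $T_4$ & $([2,2],[4],[4],[4])$\\ \hline
(ii) & $T_6$ & $([2,2],[4],[2],[2,2],[4],[2])$\\
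(iii) & $T_6$ & $([2,4],[8],[8],[2,2],[2],[2])$\\ \hline
(iv) & $T_8$ & $([2,2],[4],[2],[2,2],[2],[2,2],[4],[2])$\\
(v) & $T_8$ & $([2,4],[8],[4],[2,4],[8],[2,2],[2],[2])$\\ \hline
(vi) & $S$ & $([2,2],[2,2],[4],[4],[4],[4],[2],[2])$\\
(vii) & $S$ & $([2,6],[2,2],[12],[4],[12],[4],[6],[2])$\\ \hline
\end{tabular}
\medskip
\caption{The seven excluded configurations.}\label{tab-forbidden}
\end{table}

\section{Preliminaries}\label{sec-prelim}

Assume $\ell\geq5$. Let $K_n\subset K$ be the layer of degree $\ell^n$, let $G_n=\Gal(K_n/\Q)$, and put $m=\ell^{n+1}$. The map $(\Z/m\Z)^\times\to G_n$, $b\mapsto\sigma_b$, has kernel $\mu$ of order $\ell-1$. For $n\geq1$, the element $\tau=\sigma_{1+m/\ell}$ generates $\Gal(K_n/K_{n-1})$. The characters of $G_n$ that are non-trivial on $\tau$ are the faithful ones, and they have conductor $m$. We write $e(z)=e^{2\pi iz}$, and $\bar b$ for a modular inverse.

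All modular forms have weight $2$. For a cusp form $f=\sum a_ke(kz)$, put
$$M_f(z)=-2\pi i\int_z^{i\infty}f(w)\,dw.$$
This equals $\sum a_kk^{-1}e(kz)$ on the upper half-plane. We have $M_f(0)=L(f,1)$, and for $\chi$ primitive modulo $m$,
\begin{equation}\label{eq-birch}
\sum_{b\bmod m}\bar\chi(b)M_f(b/m)=g(\bar\chi)L(f,\chi,1),
\end{equation}
where $g(\bar\chi)$ is the Gauss sum. For a newform $f$, let $F_f$ be its coefficient field, $\varepsilon$ its character, and $A_f$ its abelian variety. If $L(f,1)\neq0$, the numbers
$$[x]=\frac{M_f(x)+M_f(-x)}{2L(f,1)}\qquad(x\in\Q)$$
lie in $F_f$ and have bounded denominators \cite{shimura}.

\begin{thm}[Kato {\cite[Theorem 14.2, Corollary 14.3]{kato}}]\label{thm-kato}
Let $f$ be a newform.
\begin{enumerate}
\item If $L(f,\chi,1)\neq0$ for every character $\chi$ of $G_n$, then $A_f(K_n)$ is finite.
\item Suppose $\varepsilon=1$ and $L(f,\chi,1)\neq0$ for one character $\chi$ of $G_n$. Then the subspace of $A_f(K_n)\otimes\mathbb C$ on which the Hecke operators act through $f$, and $G_n$ acts through $\chi$, is zero.
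\end{enumerate}
\end{thm}

Now let $p$ be a prime and let $\TT$ be the Hecke algebra of $S_2(\Gamma_0(p))$. Let $\Ss$ be the free $\Z$-module on the supersingular elliptic curves $s$ in characteristic $p$, with the diagonal pairing $\langle s,s\rangle=\frac12\#\operatorname{Aut}(s)$. The Hecke operators are self-adjoint on $\Ss$. The degree zero part $\Ss^0$ is a $\TT$-module, and $\Ss^0\otimes\mathbb R$ has one eigenline for each newform $f$. We write $y_f$ for the projection of $y$ to this line. The orthogonal complement of $\Ss^0$ is spanned by $\sum s/\langle s,s\rangle$, which has degree $(p-1)/12$.

\begin{thm}[Mazur \cite{mazur77}; see \cite{emerton}]\label{thm-free}
If $\mm$ is a maximal ideal of $\TT$ of residue characteristic greater than $p$, then the completion $\Ss^0_\mm$ is free of rank one over $\TT_\mm$.
\end{thm}

Let $d<0$ be a fundamental discriminant such that $p$ is inert in $\Q(\sqrt d)$. Let $\chi_d$ be its character, $h(d)$ its class number, and $2u$ its number of units. The Gross vector $\xi\in\Ss$ is the sum of the reductions of the $h(d)$ curves with CM by the maximal order.

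\begin{thm}[Gross \cite{gross}; see \cite{zhang} for general $d$]\label{thm-gross}
Put $(f,f)=8\pi^2\int_{X_0(p)}|f|^2\,dx\,dy$. For every newform $f\in S_2(\Gamma_0(p))$,
$$u^2\sqrt{|d|}\,L(f,1)L(f,\chi_d,1)=(f,f)\,\langle\xi_f,\xi_f\rangle.$$
\end{thm}

\begin{thm}[Heath-Brown, Konyagin \cite{HBK}]\label{thm-hbk}
Let $m=\ell^2$. The congruence $\eta_1+\eta_2\equiv\eta_3+\eta_4\bmod m$ has $O(\ell^{5/2})$ solutions in $\mu$. Moreover, $\sum_{\eta\in\mu}e(b\eta/m)\ll\ell^{7/8}$ whenever $\ell\nmid b$.
\end{thm}

Finally, we use Deligne's bound, the Petersson formula, and the standard bounds and evaluations for the Kloosterman sums $\Kl(a,b;c)$, all as in \cite{IK}.

\section{Lemmas}\label{sec-lemmas}

In the first two lemmas, $n\geq1$ and $F$ is the completion of $K_n$ above $\ell$. Its valuation is normalized by $v(\ell)=\ell^n$, and we put $\iota=(\ell^n-1)/(\ell-1)$.

\begin{lemma}\label{lem-break}
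Let $L/\Q_\ell$ have degree less than $\ell$, and extend $\tau$ to $FL$ so that it fixes $L$. Then $v(\tau y-y)\geq v(y)+\iota$ for all $y\in FL$.
\end{lemma}

\begin{proof}
The uniformizer $\Pi=\zeta_m-1$ of $\Q_\ell(\zeta_m)$ satisfies $v(\tau\Pi/\Pi-1)=\iota$. Expanding in powers of $\Pi$ proves the claim for $y\in F$. Choose a $\Q_\ell$-basis of $L$ whose elements $\beta$ are products of powers of a uniformizer with lifts of a basis of the residue field. Since $F$ is totally ramified of degree prime to $[L:\Q_\ell]$, we have $v(\sum y_\beta\beta)=\min v(y_\beta\beta)$ for all $y_\beta\in F$. The general case follows.
\end{proof}

We say that a curve $X/\Q$ is \emph{stable} if $X(K)=X(\Q)$.

\begin{lemma}\label{lem-stable}
Let $X/\Q$ be a curve of genus $g\geq1$ with good reduction at $\ell\geq2g+1$. Suppose that its Jacobian has a non-zero quotient $A$ with $A(K_n)$ finite for all $n$. Then $X$ is stable.
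\end{lemma}

\begin{proof}
Suppose $x\in X(K_n)$ and $\tau x\neq x$. Pull back a non-zero differential on $A$ to $X$, and scale it to get $\omega$ with non-zero reduction modulo $\ell$. The points $x$ and $\tau x$ reduce to the same point of $X(\FF_\ell)$. In a parameter $U$ over $\Z_\ell$ on its residue disc, we have $\omega=h(U)\,dU$. Here $h$ is a unit of $\Z_\ell[[U]]$ times a distinguished polynomial of degree $z\leq2g-2\leq\ell-3$.

Put $t=U(x)$, $\delta=\tau t-t\neq0$, and $s=v(\delta)-\iota$. By Lemma \ref{lem-break}, we have $s\geq1$, and $v(t-\alpha)\leq s$ for each root $\alpha$ of the distinguished polynomial. Write $h(t+Y)=\sum h_rY^r$. Then the $h_r$ are integral, and
$$v(h_0)\leq zs,\qquad v(h_r)+rs\geq v(h_0).$$
The class of $\tau x-x$ is torsion in $A$, so the integral of $\omega$ from $x$ to $\tau x$ vanishes. Dividing it by $\delta$ gives
$$h_0+\sum_{r\geq2}h_{r-1}\delta^{r-1}/r=0.$$
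If $\ell\nmid r$, the $r$-th term has valuation at least $v(h_0)+(r-1)\iota$. If $j=\ord_\ell r\geq1$, then $r-1\geq j(\ell-1)$, and the term has valuation at least
$$j(\ell-1)(s+\iota)-j\ell^n=j\bigl((\ell-1)s-1\bigr)>zs.$$
Thus $h_0$ is strictly larger in absolute value than every other term, a contradiction.
\end{proof}

At a cusp, a single non-zero $L$-value is enough, and the genus plays no role.

\begin{lemma}\label{lem-cusp}
Let $p$ be a prime and $n\geq1$. Suppose $L(f,\chi,1)\neq0$ for some newform $f\in S_2(\Gamma_0(p))$ and some faithful character $\chi$ of $G_n$. If $x\in X_0(p)(K_n)$ reduces to a cusp at an odd non-split prime $q$, then $\tau x=x$.
\end{lemma}

\begin{proof}
After applying the Atkin--Lehner involution, we may assume that $x$ reduces to $\infty$. Let $F$ be the completion of $K_n$ above $q$. The whole group $G_n$ acts on $F$. Put
$$R=\Z[G_n]/(1+\tau+\dots+\tau^{\ell-1})\cong\Z[\zeta_{\ell^n}].$$
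The class $z$ of $\tau x-x$ generates an $R$-submodule of $J_0(p)(K_n)$. Let $V$ be the module of cusp forms with integral coefficients, viewed as differentials on $J_0(p)$. The $q$-adic logarithm gives an $R$-linear map
$$\lambda\colon V\otimes R\to(\tau-1)F,\qquad\lambda(\omega\otimes\sigma)=\log_\omega(\sigma z).$$
Let $W$ be the set of $\Phi\in V\otimes R$ such that $\lambda(T\Phi)=0$ for all $T\in\TT$. It is a Hecke-stable and saturated $R$-submodule. By Theorem \ref{thm-kato}(2), some non-zero $\alpha\in\TT\otimes R$ kills $z$. Hence $W\supset\alpha(V\otimes R)\neq0$.

We claim that the ideal $a_1(W)$ of first coefficients is all of $R$. Otherwise it lies in a maximal ideal $\mathfrak n$, and so does every coefficient $a_k(\Phi)=a_1(T_k\Phi)$ of every $\Phi\in W$. Then $\mathfrak n^{-1}W\subset V\otimes R$. Saturation gives $\mathfrak n^{-1}W=W$, which is absurd.

Choose $\Phi\in W$ with coefficients $c_k\in R$ and $c_1=1$. The Tate parameter is a formal coordinate over $\Z$ along $\infty$, including at $p$. Let $t\in F$ be its value at $x$, and put $\delta=\tau t-t$. Then
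$$0=\lambda(\Phi)=\delta+\sum_{k\geq2}c_k\cdot\frac{(t+\delta)^k-t^k}{k}.$$
The operators $c_k$ do not increase absolute values. Also $|\delta|<|q|^{1/(q-1)}$. Indeed, for $q\neq\ell$ this holds because $q$ is odd and unramified, and for $q=\ell$ it follows from Lemma \ref{lem-break}. If $\delta\neq0$, then for $k\geq2$ the number
$$\frac{(t+\delta)^k-t^k}{k}=\sum_{r=1}^k\binom{k-1}{r-1}t^{k-r}\frac{\delta^r}{r}$$
has absolute value less than $|\delta|$. This is impossible, so $\delta=0$.
\end{proof}

\begin{lemma}\label{lem-unit}
Let $f$ be a newform of level prime to $\ell$ with $L(f,1)\neq0$. Write $a=a_\ell$ and $\varepsilon=\varepsilon(\ell)$. Suppose that $F_f$ has an unramified prime $\qq$ above $\ell$ such that
\begin{enumerate}
\item all the numbers $[x]$ are integral at $\qq$,
\item $\qq\nmid(a-1)(a-\varepsilon)$, and
\item $\qq\nmid a$ or $\qq\nmid1+\varepsilon$.
\end{enumerate}
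Then $A_f(K_n)$ is finite for all $n$.
\end{lemma}

\begin{proof}
Consider the Mazur--Tate elements $\theta_n=\sum_b[b/\ell^{n+1}]\sigma_b$, where $b$ runs over the units modulo $\ell^{n+1}$. Let $\pi$ denote projection to the group ring of the previous layer. Let $\nu$ be the map in the other direction that sends a group element to the sum of its preimages. Since $[0]=1$, the Hecke relation at $\ell$ gives
$$\theta_0=a-1-\varepsilon,\qquad\pi\theta_1=a\theta_0-\varepsilon(\ell-1),\qquad\pi\theta_{n+1}=a\theta_n-\varepsilon\nu\theta_{n-1}.$$
In particular, $\pi\theta_1\equiv(a-1)(a-\varepsilon)\not\equiv0\bmod\qq$.

We claim that $\pi\theta_n\not\equiv0\bmod\qq$ for all $n\geq1$. If $\qq\nmid a$, the augmentation of $\theta_n$ is congruent to $a^{n-1}\pi\theta_1$, which is a unit. If $\qq\mid a$, then $\theta_0$ is a unit and $\pi\theta_{n+1}\equiv-\varepsilon\nu\theta_{n-1}$. The claim follows by induction, as $\nu$ is injective modulo $\qq$.

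Suppose that a faithful character of $G_n$ kills $\theta_n$. Since $\qq$ is unramified, the $\ell^n$-th cyclotomic polynomial is irreducible over the completion at $\qq$. So $\theta_n$ is an integral multiple of $1+\tau+\dots+\tau^{\ell-1}$, and $\ell$ divides $\pi\theta_n$. This contradicts the claim. Now apply \eqref{eq-birch} and Theorem \ref{thm-kato}(1).
\end{proof}

\begin{lemma}\label{lem-fixed}
For $\ell$ in a set of primes of density one, every curve in Table \ref{tab-curves} is stable.
\end{lemma}

\begin{proof}
The Jacobian of each curve has a quotient $A_f$ with $L(f,1)\neq0$. For the modular curves, this is because $(0)-(\infty)$ is not principal, so some holomorphic differential has non-zero integral from $0$ to $\infty$. The character of $f$ has odd order, except for $X_1(13)$ and $X_1(16)$. In those two cases $f$ has no CM and $F_f$ is imaginary quadratic.

By Lemmas \ref{lem-stable} and \ref{lem-unit}, it suffices to find a suitable $\qq$. Apart from finitely many $\ell$, all $\qq$ are unramified and satisfy (1). Since $a=\varepsilon\bar a$, we have $(a-1)(a-\varepsilon)=\varepsilon|a-1|^2$. If (2) fails for every $\qq$, then $a\neq0$ and $|a-1|^2/\ell$ is an integer of $F_f$ with bounded conjugates. Along such primes, $|a|^2/\ell$ approaches a finite set. They therefore have density zero, by the Sato--Tate theorem \cite{BLGHT}, or by Hecke's equidistribution theorem if $f$ has CM.

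Condition (3) is automatic when the character has odd order. In the two other cases, $\qq\mid a$ implies $\bar\qq\mid a$. Then $\ell\mid a$, and so $a=0$. Such primes also have density zero.
\end{proof}

\section{Isogenies of large prime degree}\label{sec-large}

In this section we verify the hypothesis of Lemma \ref{lem-cusp}. All implied constants are absolute.

\begin{prop}\label{prop-large}
Let $\ell$ be sufficiently large, let $p\geq\ell^{4/5}$ be prime, and let $n\geq1$. Then $L(f,\chi,1)\neq0$ for some newform $f\in S_2(\Gamma_0(p))$ and some faithful character $\chi$ of $G_n$.
\end{prop}

Put $\kappa=1$ and $N=1$ if $p=\ell$. Otherwise put $\kappa=0$ and $N=p$. Let $\Av$ denote the average over $b\in(\Z/m\Z)^\times$. The cusp $b/m$ is the image of $\infty$ under an element of $\Gamma_0(p)$ or under an Atkin--Lehner matrix. Hence, for each newform $f$ and all $y>0$,
\begin{equation}\label{eq-split}
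M_f\Bigl(\frac bm\Bigr)=M_f\Bigl(\frac bm+iy\Bigr)\pm M_f\Bigl(-\frac{\overline{Nb}}{m}+\frac{i}{Nm^2y}\Bigr),
\end{equation}
with a sign that depends only on $f$.

Let $P=\sum_fw_ff$, where the sum is over newforms and $w_f=2\pi/(f,f)$. By the Petersson formula, the coefficients of $P$ are
$$a(k)=\mathbf 1_{k=1}-2\pi\sqrt k\sum_{p\mid c}\frac{\Kl(1,k;c)}{c}J_1\Bigl(\frac{4\pi\sqrt k}{c}\Bigr).$$
Weil's bound and the inequality $|J_1(t)|\leq t/2$ give
\begin{equation}\label{eq-coeff}
a(k)/k=\mathbf 1_{k=1}+O(p^{-3/2}).
\end{equation}
In particular, $\sum w_f\ll1$.

\begin{lemma}\label{lem-L1}
We have
$$\Av\bigl|M_P(b/m)-e(b/m)+\kappa e(-\bar b/m)\bigr|\ll\frac{\log^2(pm)}{p}.$$
\end{lemma}

\begin{proof}
Take $y=p^{-2}m^{-3}$. The last term of \eqref{eq-split} is then $O(e^{-pm})$, so we may replace $M_P(b/m)$ by $M_P(b/m+iy)$. Insert the formula for $a(k)$. The first term gives $e(b/m)+O(y)$. By Weil's bound, the terms with $c>C=(pm)^{15}$ contribute $O(y^{-1}C^{-1/3})=O(1/p)$. What remains is
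$$-2\pi\sum_{p\mid c,\ c\leq C}\ \sum_{d\in(\Z/c\Z)^\times}e(\bar d/c)\sum_{k\geq1}h_c(k)\,e\Bigl(k\Bigl(\frac dc+\frac bm\Bigr)\Bigr),$$
where
$$h_c(k)=\frac{J_1(4\pi\sqrt k/c)}{c\sqrt k}\,e^{-2\pi ky}.$$
The function $J_1(t)/t$ has bounded variation, since its derivative is $-J_2(t)/t$. So the supremum and total variation of $h_c$ are $O(c^{-2})$. If $d/c+b/m\notin\Z$, partial summation bounds the inner sum by $O(c^{-2}\|d/c+b/m\|^{-1})$, where $\|\cdot\|$ is the distance to $\Z$.

As $d$ and $b$ vary, $d/c+b/m$ takes each value in $\operatorname{lcm}(c,m)^{-1}\Z/\Z$ at most $\gcd(c,m)$ times. The sum of $\|d/c+b/m\|^{-1}$ over the non-integral values is therefore $O(cm\log(cm))$. On average over $b$, these terms contribute
$$\ll\sum_{p\mid c,\ c\leq C}\frac{\log(cm)}{c}\ll\frac{\log^2(pm)}{p}.$$

Finally, $d/c+b/m\in\Z$ only if $c=m$ and $d=-b$. This term is present exactly when $p=\ell$. With $\beta=ym^2/(8\pi)$, we have
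$$2\pi\sum_kh_m(k)=\int_0^\infty J_1(t)e^{-\beta t^2}dt+O(m^{-2})=1-e^{-1/(4\beta)}+O(m^{-2}).$$
So this term is $-e(-\bar b/m)+O(1/p)$.
\end{proof}

Put $S(b)=\sum_{\eta\in\mu}e(b\eta/m)$ and $S^*(b)=S(b)-\kappa S(\bar b)$. These are real functions on $G_n$. Both sum to zero on each coset of $\langle\tau\rangle$.

\begin{lemma}\label{lem-heilbronn}
For $\ell$ large, $\Av|S^*|\gg\ell^{1/4}$.
\end{lemma}

\begin{proof}
Distinct elements of $\mu$ differ by a unit, so $\Av S^2=\ell-1$. Reduction modulo $\ell^2$ is injective on $\mu$, so Theorem \ref{thm-hbk} gives $\Av S^4\ll\ell^{5/2}$. The evaluation of Kloosterman sums to prime power moduli gives
$$\Av\,S(b)S(\bar b)=\frac{\ell}{m}\sum_{\eta\in\mu}\Kl(1,\eta;m)=\frac{\ell}{\sqrt m}\sum_{\eta\in\mu}\epsilon_\eta\,e(2\eta/m),$$
where $|\epsilon_\eta|=1$, and $\epsilon_\eta=1$ if $n=1$. For $n=1$ this is $S(2)\ll\ell^{7/8}$. For $n\geq2$ it has absolute value at most $\sqrt\ell$. Thus $\Av(S^*)^2\gg\ell$ and $\Av(S^*)^4\ll\ell^{5/2}$. By H\"older's inequality,
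$$\Av|S^*|\geq\bigl(\Av(S^*)^2\bigr)^{3/2}\bigl(\Av(S^*)^4\bigr)^{-1/2}\gg\ell^{1/4}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-large}]
Suppose that all these $L$-values vanish. By \eqref{eq-birch}, the function $\Theta(b)=\sum_{\eta\in\mu}M_P(b\eta/m)$ on $G_n$ is invariant under $\tau$.

First let $m\leq p^{100}$. By Lemma \ref{lem-L1}, we have $\Av|\Theta-S^*|\ll\ell(\log p)^2/p$. Averaging $\Theta-S^*$ over cosets of $\langle\tau\rangle$ gives $\Theta$. So the same bound holds for $\Av|\Theta|$, and hence for $\Av|S^*|$. Lemma \ref{lem-heilbronn} now gives $p\ll\ell^{3/4}(\log p)^2$, which is false for large $\ell$.

Now let $m>p^{100}$, so that $\ell<m^{1/80}$. The invariance of $\Theta$ implies
$$\frac1m\sum_bS(b)M_P(b/m)=0.$$
We evaluate the left side by \eqref{eq-split}, with $y=m^{-3/2}$. We use the bound $|a_k|/k\ll k^{-0.49}$ for newforms. In the second term of \eqref{eq-split}, the sums over $b$ are Kloosterman sums of size at most $2\sqrt m$. So that term contributes
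$$\ll\ell m^{-1/2}(p\sqrt m)^{0.51}=o(1).$$
The first term contributes $\sum_ka(k)k^{-1}e^{-2\pi ky}\phi(k)$, where
$$\phi(k)=\sum_{\eta\in\mu}\bigl(\mathbf 1_{k\equiv\eta\ (m)}-\ell^{-1}\mathbf 1_{k\equiv\eta\ (m/\ell)}\bigr).$$
Here $|\phi|\leq1$, and $\phi$ is supported on $\ell-1$ classes modulo $m/\ell$. The terms with $k\geq m/\ell$ give $O(\ell^2m^{-1}y^{-0.51})=o(1)$. By \eqref{eq-coeff}, the others give $\phi(1)+O(\ell p^{-3/2})=1+o(1)$. This is a contradiction for large $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-large}]
An isogeny of degree $p\geq\ell^{4/5}$ gives a non-cuspidal point $x\in X_0(p)(K_n)$, with $n$ minimal. We may assume $p>163$, so $n\geq1$ by \cite{mazur78}. If $E$ has potentially multiplicative reduction at an odd non-split prime, then $x$ reduces to a cusp there. Proposition \ref{prop-large} and Lemma \ref{lem-cusp} give $\tau x=x$, against the minimality of $n$. This proves (1).

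Suppose that $E(K)$ has a point of prime order $p>(\sqrt\ell+1)^2$. By (1), the reduction above $\ell$ is good or additive. The point injects into the special fiber of the N\'eron model over $\FF_\ell$. In the good case this contradicts Hasse's bound. In the additive case the fiber has $c\ell$ rational points with $c\leq4$, which is again a contradiction.
\end{proof}

\section{Isogenies of small prime degree}\label{sec-small}

\begin{prop}\label{prop-count}
There is an absolute constant $p_0$ with the following property. For every prime $p\geq p_0$ and every $X\geq p$, the curve $X_0(p)$ is stable for all but at most $60+12\log_2p$ primes $\ell\in(X,2X]$.
\end{prop}

\begin{proof}
Let $B$ be the set of primes $\ell\in(X,2X]$ for which $X_0(p)$ is not stable. If $p\equiv3\bmod4$, take $d=-4$. Otherwise let $d$ be the discriminant of $\Q(\sqrt{-r})$, where $r<\sqrt p+1$ is the least quadratic non-residue modulo $p$. Then $p$ is inert and $h(d)\ll\sqrt p$. Let $\xi$ be the Gross vector.

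We call a vector \emph{admissible of length $J$} if it has the form
$$y=(T_2-3)\prod_{j=1}^J(T_{\ell_j}-1)\,\xi\in\Ss^0,$$
with primes $\ell_j\in(X,2X]$. Its \emph{rank} is the rank $k$ of the ring $\OO=\TT/\operatorname{Ann}(y)$. We will show that, if $B$ is large, the rank can be halved again and again.

\smallskip
\emph{Step 1: admissible vectors are non-zero.} The operator $T_2-3$ is injective on $\Ss^0$. So if $y=0$, then $\prod(T_{\ell_j}-1)\xi$ is a multiple of $\sum s/\langle s,s\rangle$. The multiple is an integer, because $\langle s,s\rangle=1$ for some $s$. Comparing degrees gives $p-1\mid12h(d)\prod\ell_j$. Since each $\ell_j>p$, we get $p-1\mid12h(d)$, which is false for $p\geq p_0$.

\smallskip
\emph{Step 2: two discriminants.} Let $y$ be admissible of length $J$ and rank $k$. Let $\Delta$ be the determinant of the positive definite form $(a,b)\mapsto\langle ay,by\rangle$ on $\OO$. The operators $T_j$ with $j\leq(p+1)/6$ span $\TT\otimes\Q$, and their eigenvalues have absolute value at most $p$. So $k$ of them span a subgroup of finite index in $\OO$. Also $\langle y,y\rangle^{1/2}\leq X^{1+J}$. Hadamard's inequality gives
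$$\disc\OO\leq(kp^2)^k\leq X^{3k},\qquad\Delta\leq X^{(4+2J)k}.$$
Put $\rho_\ell=2\ord_\ell(\disc\OO)+\ord_\ell\Delta$. Then
\begin{equation}\label{eq-rho}
\sum_{\ell>X}\rho_\ell\leq(10+2J)k.
\end{equation}

Call a maximal ideal $\mm$ of $\OO$ above $\ell$ \emph{regular} if $\OO_\mm/\ell$ is a field on which the form above is non-degenerate. A local factor of $\OO/\ell$ that is not a field has dimension at most twice that of its nilradical. The nilradical lies in the kernel of the trace form. On a field factor the form is either non-degenerate or zero, because its kernel is an ideal. Hence the non-regular factors of $\OO/\ell$ have total dimension at most $\rho_\ell$.

\smallskip
\emph{Step 3: if $\ell\in B$, then every regular $\mm$ contains $T_\ell-1$.} Let $\mm$ be regular. Then $\OO_\mm y$ is unimodular, so it is a $\TT$-stable direct summand of $\Ss^0_\mm$ with $\TT$-stable complement. By Theorem \ref{thm-free}, the module $\Ss^0_\mm$ is indecomposable. Hence $\Ss^0_\mm=\OO_\mm y$, and $\TT_\mm=\OO_\mm$ is unramified over $\Z_\ell$.

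Thus $\mm$ corresponds to a newform $f$ and an unramified prime $\qq$ of $F_f\subset\mathbb R$. Let $R\subset F_f$ be the local ring at $\qq$. The idempotent attached to $f$ lies in $\TT\otimes R$. So $\xi_f$ is $\qq$-integral, and $\langle y_f,y_f\rangle$ is a unit. Since $y_f\in R\xi_f$, the number $\langle\xi_f,\xi_f\rangle$ is a unit too.

Likewise, the $f$-part of $H_1(X_0(p),R)$ is an orthogonal direct summand for the intersection pairing. It has a basis $\gamma^+,\gamma^-$ of eigenvectors for complex conjugation with $\gamma^+\cdot\gamma^-=1$. Let $\Omega^\pm$ be the corresponding periods of $2\pi if(z)\,dz$. Riemann's bilinear relation gives $(f,f)=2|\Omega^+\Omega^-|$. The order of $(0)-(\infty)$ divides $p-1$, which is prime to $\ell$. Therefore
$$M_f(x)\pm M_f(-x)\in R\,\Omega^\pm\qquad(x\in\Q).$$
In particular, both $L(f,1)/\Omega^+$ and $\sqrt d\,L(f,\chi_d,1)/\Omega^-$ lie in $R$. By Theorem \ref{thm-gross}, their product is a unit. So $L(f,1)/\Omega^+$ is a unit, and all the numbers $[x]$ are integral at $\qq$.

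If $T_\ell-1\notin\mm$, then Lemma \ref{lem-unit} applies with $\varepsilon=1$. Lemma \ref{lem-stable} then shows that $X_0(p)$ is stable, so $\ell\notin B$.

\smallskip
\emph{Step 4: descent.} Let $\ell\in B$, and let $k_\ell$ be the rank of the admissible vector $(T_\ell-1)y$. By Steps 2 and 3, the matrix of $T_\ell-1$ on $\OO$ has rank at most $\rho_\ell$ modulo $\ell$. So its minors of size $k_\ell$ have $\ell$-adic valuation at least $k_\ell-\rho_\ell$. The sum of the principal ones is the product of the non-zero eigenvalues. This is a non-zero integer of absolute value at most $(2\sqrt\ell+1)^{k_\ell}\leq\ell^{2k_\ell/3}$. Hence $k_\ell\leq3\rho_\ell$.

Suppose $\#B>60+12\log_2p$. If $J\leq\log_2p$, then \eqref{eq-rho} gives some $\ell\in B$ with $\rho_\ell<k/6$, and so $k_\ell<k/2$. Start with $J=0$, where $k<p$, and repeat this step. We reach an admissible vector of rank zero, which contradicts Step 1.
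\end{proof}

\section{The possible isogeny-torsion graphs}\label{sec-graphs}

Put $Y=\ell/(\log\ell)^2$. Let $\mathcal P$ be the set of sufficiently large primes $\ell$ for which the curves in Table \ref{tab-curves} are stable, and $X_0(p)$ is stable for all primes $p_0\leq p\leq Y$. By Proposition \ref{prop-count}, the second condition excludes
$$\ll\sum_{p\leq2X/(\log X)^2}\log p\ll\frac{X}{(\log X)^2}$$
primes in $(X,2X]$. With Lemma \ref{lem-fixed}, this shows that $\mathcal P$ has density one. From now on, $\ell\in\mathcal P$.

\subsection{Isogeny degrees and torsion subgroups}

A point over $K$ that is not rational has at least $\ell$ conjugates. So a cover of a stable curve, defined over $\Q$ and of degree less than $\ell$, is stable.

\begin{lemma}\label{lem-lists}
Let $E/K$ be an elliptic curve.
\begin{enumerate}
\item If $E$ has a cyclic $K$-isogeny of degree $N$, and all prime factors of $N$ are at most $Y$, then $N$ is the degree of a cyclic isogeny over $\Q$.
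\item If a finite subgroup of $E(K)$ has no prime factor greater than $Y$ in its order, then it is one of Mazur's groups.
\item No curve in a $K$-isogeny class with a cyclic $21$-isogeny has a $K$-point of order $7$. No curve in a class with a cyclic $27$-isogeny has a $K$-point of order $9$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear if $X_0(N)$ has genus zero. Otherwise, let $N_0$ be a minimal divisor of $N$ such that $X_0(N_0)$ has positive genus. This curve is stable by the definition of $\mathcal P$. The map $X_0(N)\to X_0(N_0)$ is a composite of maps of degree at most $Y+1$, so $X_0(N)$ is stable.

For (2), note that $K$ is totally real. So a subgroup outside Mazur's list contains $[p]$ for a prime $p\geq11$, or $[2,10]$, or $[2,12]$, or $[N]$ for one of
$$N=14,15,16,18,20,21,24,25,27,35,49.$$
The corresponding modular curve covers, with degree less than $\ell$, one of the curves used to define $\mathcal P$. For $[2,10]$ and $[2,12]$ these are $X_0(20)$ and $X_0(24)$. So it is stable, and Mazur's theorem applies.

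The structures in (3) are parametrized by covers of bounded degree of $X_0(21)$ and $X_0(27)$. These covers are stable, and the structures do not occur over $\Q$ by \cite{CL}.
\end{proof}

Corollary \ref{cor-torsion} follows from part (2) and Theorem \ref{thm-large}.

\subsection{Seven graphs that do not exist over $K$}\label{sec-seven}

\begin{lemma}\label{lem-seven}
None of the configurations in Table \ref{tab-forbidden} occurs over $K$.
\end{lemma}

\begin{proof}
Write $\alpha\sim\beta$ if $\alpha/\beta$ or $-\alpha/\beta$ is a square in $K^\times$. Let $E$ be the curve $y^2=(x-e_1)(x-e_2)(x-e_3)$ with $e_i\in K$, and put $P_i=(e_i,0)$. We use two standard facts from $2$-descent \cite[Chapter X]{silverman}. First, a non-zero point $Q\in E(K)$ lies in $2E(K)$ exactly when all three numbers $x(Q)-e_i$ are squares. Second, if $Q\neq O,P_i$ is the image of a $K$-point of $E/\langle P_i\rangle$ under the dual isogeny, then $x(Q)-e_i$ is a square.

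Suppose that $E/\langle P_i\rangle$ is a leaf of the graph of $2$-isogenies. If it has a point of order $4$, then $e_j-e_i$ is a square for some $j\neq i$. If it has a point of order $8$, then $x(Q)-e_i$ is a square for some $Q\in E(K)$ of order $4$.

\emph{Type $T_4$.} Fix a real embedding of $K$, and take $e_i$ to be the largest root. Then no $e_j-e_i$ is a square. This excludes (i).

\emph{Type $T_6$.} Two adjacent curves with full $2$-torsion can be written as
$$E\colon y^2=x(x+da^2)(x+db^2),\qquad E'\colon y^2=x\bigl(x-d(a+b)^2\bigr)\bigl(x-d(a-b)^2\bigr).$$
In case (ii), neither has a point of order $4$, so $d\not\sim1$. A leaf $[4]$ adjacent to $E$ then forces $d\sim a^2-b^2$. A leaf $[4]$ adjacent to $E'$ forces $d\sim ab$.

In case (iii) we may take $d=1$, and the points of order $4$ on $E$ have $x=\pm ab$. Thus $a(a+\epsilon b)$ and $b(b+\epsilon'a)$ are squares for some signs $\epsilon,\epsilon'$. If $\epsilon=\epsilon'$, then $\epsilon ab$ is a square as well, and $E$ has a point of order $8$. So $\epsilon=-\epsilon'$.

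In both cases $ab(a^2-b^2)\sim1$. This gives a $K$-point with $y\neq0$ on $y^2=x^3-x$. That curve is stable and has no such rational point.

\emph{Type $T_8$.} Let $E,E',E''$ be the chain of curves with full $2$-torsion, with $E$ and $E'$ as above. The existence of $E''$ means that $ab\sim1$. So we may take $a=u^2$ and $b=v^2$. A translation puts $E'$ in the form $y^2=x(x+da'^2)(x+db'^2)$, with $a'=u^2+v^2$ and $b'=2uv$. In this model, $E''$ is the quotient by $(0,0)$, and the leaf adjacent to $E'$ is the quotient by $(-db'^2,0)$.

In case (iv), the computation for (ii) gives $d\sim u^4-v^4$ and $d\sim a'b'$. In case (v), we take $d=1$. Then $u^2+v^2$ is not a square, since $E$ has no point of order $8$. So the leaf $[8]$ adjacent to $E$ forces $u^2-v^2\sim1$. The leaf $[8]$ adjacent to $E'$ forces $b'(b'\pm a')\sim1$, that is, $2uv\sim1$.

In both cases $2uv(u^2-v^2)\sim1$. This gives a $K$-point with $y\neq0$ on $y^2=x^3-4x$, which is again impossible.

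\emph{Type $S$.} Let $E$ have full $2$-torsion. It has no point of order $4$, and $-1$ is not a square. So, after renumbering, the two leaves with points of order $4$ force $e_2-e_1$ and $e_3-e_2$ to be squares. Translating $e_2$ to $0$ gives a model $y^2=x(x^2+Ax-c^2)$ in which $A^2+4c^2$ is a square. The $3$-isogeny provides a root $t\in K^\times$ of the division polynomial $3x^4+4Ax^3-6c^2x^2-c^4$. Solving for $A$, we find
$$A^2+4c^2=\frac{(t^2+c^2)^3(9t^2+c^2)}{16t^6}.$$
So $y^2=(x^2+1)(9x^2+1)$ has a $K$-point with $x=t/c\neq0,\infty$. But this curve is stable, and its four rational points have $x=0$ or $\infty$. This excludes (vi) and (vii).
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

By Theorem \ref{thm-large}, condition (b) implies condition (a), so we assume (a). It then holds for every curve in the isogeny class. By Lemma \ref{lem-lists}, all cyclic isogeny degrees and torsion subgroups in the class are among those that occur over $\Q$.

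Since $K$ is real, $\operatorname{End}_K(E)=\Z$. So the vertices of the graph correspond to the $K$-rational cyclic subgroups of $E$. Complex conjugation shows that a curve has at most two rational subgroups of each odd prime order. It also shows that the six cyclic subgroups of order $4$ are not all rational. A curve has $0$, $1$ or $3$ rational subgroups of order $2$. Together with the list of cyclic degrees, these facts give Kenku's bounds as stated in \cite[Section 4]{CL}, and hence the $26$ unlabeled graphs of \cite[Section 6]{CL}.

The vertex labels are determined in \cite[Sections 5 and 7--13]{CL} by computations with the Galois action on torsion points. These use only the following information about the base field:
\begin{itemize}
\item the lists of torsion subgroups and isogeny degrees, and Kenku's bounds;
\item the surjectivity of the cyclotomic character modulo powers of $2$, $3$, $5$ and $7$;
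\item the two statements in Lemma \ref{lem-lists}(3);
\item the absence of the configurations in Table \ref{tab-forbidden}.
\end{itemize}
The assumption in \cite{CL} that $E$ has no CM is needed only for the last item, and Lemma \ref{lem-seven} proves that item for all curves. The second item holds because $K$ is totally ramified at $\ell>7$. So the same computations apply over $K$, and the graph of $E$ is one of the $52$.

Conversely, let $E$ be defined over $\Q$. For each prime $p$, it has at most three $K$-rational subgroups of order $p$. The pro-$\ell$ group $\Gal(K/\Q)$ permutes them, so it fixes each one. By induction along the graph, the isogeny graph does not grow over $K$. The torsion subgroups do not grow either, by \cite{CDKN}. Hence all $52$ graphs occur over $K$. \qed

\end{document}
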